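\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Poisson commutativity and disjointness of loops in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\geq 4$, two loops in an oriented surface with boundary can be made disjoint if and only if the invariant functions of their $\SL_n$-holonomies Poisson commute. In particular, the invariant functions of one loop commute with each other if and only if this loop is homotopic to a power of a simple loop.
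\end{abstract}

\maketitle

\section{Introduction}

A loop in an oriented surface gives rise to functions on the $\SL_n$-character variety of the surface, namely, the conjugation invariant functions of its holonomy. W.~Goldman \cite{Go}, extending work of S.~Wolpert \cite{Wo}, expressed the Poisson bracket of two such functions as a signed sum over the intersection points of the loops. Therefore the functions associated with disjoint loops commute. This fact is a standard source of commuting Hamiltonian flows on character varieties. Here we study the converse problem: are two loops with commuting invariant functions necessarily disjoint up to homotopy? The answer is negative for $n=2$. We prove that it is positive for all $n\geq 4$ and all surfaces with non-empty boundary.

The analogous problem in Goldman's Lie algebra of loops is well understood. If one of two loops is simple, then their bracket vanishes only when they can be made disjoint \cite{Go}. This fails for non-simple loops \cite{Ch}, but the brackets of suitable powers detect self-intersections \cite{CK} and intersections \cite{CG}. The bracket of a loop with its inverse also detects self-intersections; this conjecture of M.~Chas was proved in \cite{APPR}. These theorems do not settle the problem for a fixed~$n$, because traces of $n\times n$ matrices satisfy linear identities. For each~$n$, there are non-zero combinations of loops whose trace functions vanish, see \cite{DK}; compare also \cite{LLM}. Thus the cited theorems apply to character varieties only when~$n$ is large in terms of the loops. To our knowledge, the problem has been open for every fixed $n\geq 3$.

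The idea of the proof is to draw the loops on a trivalent graph and to measure each of their crossings by the length of the segment along which the two branches run together. We degenerate a representation in dimension~4 so that only the shortest crossings contribute to a certain bracket. The leading coefficient is an explicit rational function. In dimension~2 the corresponding coefficient does not see which branch passes from left to right, and the crossings may cancel. In dimension~4 it does, and a short combinatorial argument rules out cancellation. Our encoding of crossings goes back to \cite{CL}, \cite{Ch}. Our representations are written in a block matrix form of shear coordinates, as in \cite{FG}, \cite{GK}, \cite{AGRW}.

Two cases are not settled here: the case $n=3$ and, apart from Corollary~\ref{closed}, the case of closed surfaces.

We first recall crossings and brackets (Section~\ref{sec2}) and state the main theorem (Section~\ref{sec3}). Then we construct the representations and compute their asymptotics (Section~\ref{sec4}). The theorem is proved in Section~\ref{sec5}.

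\section{Crossings and brackets}\label{sec2}

\subsection{Lines}
Throughout the paper, $\Sigma$ is a compact connected oriented surface with non-empty boundary and negative Euler characteristic. Its fundamental group~$\pi$ is free. We fix a trivalent graph $\Gamma\subset\Sigma$ which is a deformation retract of~$\Sigma$. By a \emph{path} we mean an edge path in~$\Gamma$ without backtracking. A path which arrives at a vertex by a half-edge~$h$ and leaves by a half-edge~$h'$ makes the \emph{turn} $h\to h'$. The orientation of~$\Sigma$ makes each turn either left or right. The turn $h\to h'$ is left if and only if $h'\to h$ is right.

All our loops are non-contractible. A loop~$\alpha$ is freely homotopic to $\alpha_0^j$, where $j\geq 1$ and $\alpha_0$ is a closed path which is not a proper power. The lifts of~$\alpha_0$ to the universal covering tree of~$\Gamma$ are oriented lines, called the \emph{lines of}~$\alpha$. The stabilizer in~$\pi$ of such a line~$A$ is generated by an element~$g_A$ translating~$A$ in the positive direction. The same line with opposite orientation is denoted~$A^{-1}$.

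\subsection{Crossings}\label{cross}
Consider lines $A,B$ of two loops such that $B\neq A^{\pm1}$ and $A\cap B\neq\emptyset$. Then $A\cap B$ is a finite segment having at least one edge. We call it the \emph{overlap} of~$A$ and~$B$. A traveller leaving the overlap through one of its ends sees one of the lines on the left and the other one on the right. The pair $(A,B)$ is a \emph{crossing} if~$A$ is seen on the same side at both ends. This side is the \emph{color} of the crossing. These notions do not depend on the orientations of the lines. Equivalently, $(A,B)$ is a crossing when the ends of~$A$ separate the ends of~$B$ in the cyclic order at infinity.

A crossing has an intersection sign $\varepsilon(A,B)=\pm1$, and
$$\varepsilon(B,A)=\varepsilon(A,B^{-1})=-\varepsilon(A,B).$$
A crossing is \emph{parallel} if its lines traverse the overlap in the same direction. In a parallel crossing, one line enters the overlap by a left turn and leaves it by a right turn; we say that this line has \emph{type}~$L$. The other line does the opposite and has \emph{type}~$R$. The sign of a parallel crossing $(A,B)$ depends only on the type of~$A$, and the two types give opposite signs.

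For loops $\alpha,\beta$, let $X(\alpha,\beta)$ be the set of $\pi$-orbits of crossings $(A,B)$, where~$A$ is a line of~$\alpha$ and~$B$ is a line of~$\beta$. This set is finite. Its elements correspond to the transversal intersections of the geodesic representatives of $\alpha_0,\beta_0$ in a hyperbolic metric on~$\Sigma$, a self-intersection being counted twice if $\beta_0=\alpha_0^{\pm 1}$. So $X(\alpha,\beta)=\emptyset$ if and only if $\alpha,\beta$ are freely homotopic to disjoint loops. Also, $X(\alpha,\alpha)=\emptyset$ if and only if~$\alpha$ is freely homotopic to a power of a simple loop.

\subsection{The Poisson bracket}
For $n\geq 2$, the algebra of conjugation invariant regular functions on $\Hom(\pi,\SL_n(\CC))$ is generated by the functions $\tr_\alpha:\rho\mapsto\tr\rho(\alpha)$. It carries Goldman's Poisson bracket, see \cite{Go} for closed surfaces and \cite{FR}, \cite{La} for surfaces with boundary. Up to a non-zero normalizing constant,
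$$\{\tr_\alpha,\tr_\beta\}=\sum_{p\in\alpha\cap\beta}\varepsilon_p\Big(\tr_{\alpha_p\beta_p}-\frac1n\tr_\alpha\tr_\beta\Big)$$
for loops $\alpha,\beta$ in general position. Here $\varepsilon_p$ is the intersection sign at~$p$ and $\alpha_p\beta_p$ is the product of the two loops based at~$p$. In the notation above, this gives for all $m,l\in\ZZ$,
\begin{equation}\label{goldman}
\{\tr_{\alpha_0^m},\tr_{\beta_0^l}\}
=ml\sum_{(A,B)\in X(\alpha,\beta)}\varepsilon(A,B)\Big(\tr_{g_A^mg_B^l}-\frac1n\tr_{\alpha_0^m}\tr_{\beta_0^l}\Big).
\end{equation}

\section{Main theorem}\label{sec3}

\subsection{Statements}
For a loop~$\alpha$, let $\mathcal A_n(\alpha)$ be the algebra of functions $\rho\mapsto F(\rho(\alpha))$, where~$F$ runs over the conjugation invariant regular functions on $\SL_n(\CC)$. This algebra is generated by the functions $\tr_{\alpha^m}$ with $1\leq m\leq n-1$. Clearly, $\mathcal A_n(\alpha^{-1})=\mathcal A_n(\alpha)$.

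\begin{theor}\label{MAIN}
Let $n\geq 4$ and let $\alpha,\beta$ be loops in~$\Sigma$. Then
$$\{\mathcal A_n(\alpha),\mathcal A_n(\beta)\}=0$$
if and only if $\alpha$ and $\beta$ are freely homotopic to disjoint loops.
\end{theor}

The loops $\alpha,\beta$ are not assumed to be simple or distinct. Applying the theorem to all pairs of members of a family of loops, including the pairs of equal members, we obtain the following.

\begin{corol}\label{family}
Let $n\geq 4$ and let $\alpha_1,\dots,\alpha_r$ be loops in~$\Sigma$. The algebra generated by $\mathcal A_n(\alpha_1),\dots,\mathcal A_n(\alpha_r)$ is Poisson commutative if and only if $\alpha_1,\dots,\alpha_r$ are freely homotopic to powers of pairwise disjoint simple loops.
\end{corol}

\begin{corol}\label{closed}
The claim of Theorem~\ref{MAIN} also holds for loops in a closed oriented surface of genus $\geq 2$ which lie in the complement of an embedded one-holed torus.
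\end{corol}

\begin{proof}
Let~$\Sigma$ be this complement. Every element of $\SL_n(\CC)$ is a commutator \cite{Th}. So every representation $\pi_1(\Sigma)\to\SL_n(\CC)$ extends to the group of the closed surface. The brackets in the two surfaces are given by the same formula. Hence functions associated with our loops commute for the closed surface if and only if they commute for~$\Sigma$. If they do, then the loops can be made disjoint in~$\Sigma$ by Theorem~\ref{MAIN}. The converse is Goldman's.
\end{proof}

\subsection{Remarks}
1. Theorem~\ref{MAIN} fails for $n=2$. Indeed, $\mathcal A_2(\alpha)$ is generated by $\tr_\alpha$ and so is Poisson commutative for every loop~$\alpha$.

2. Non-empty open subsets of $\Hom(\pi,\SL_n(\mathbb R))$ and of $\Hom(\pi,\mathrm{SU}(n))$ are Zariski dense in $\Hom(\pi,\SL_n(\CC))$. So, in Theorem~\ref{MAIN} it suffices to assume that the brackets vanish on one such subset, for instance, on the set of positive representations of \cite{FG}.

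\section{A family of representations}\label{sec4}

\subsection{Spectral projectors}
Call a matrix $g\in\GL_4(\CC)$ \emph{split} if its eigenvalues satisfy $|\lambda_1|>|\lambda_2|>|\lambda_3|>|\lambda_4|$. Let then $P(g)$ be the spectral projector of~$g$ associated with~$\lambda_1$, and let $Q(g)$ be the spectral projector associated with $\{\lambda_3,\lambda_4\}$. Both depend only on the class of~$g$ in $\PGL_4(\CC)$, and $Q(g^{-1})=1-Q(g)$. Given a homomorphism $\rho:\pi\to\PGL_4(\CC)$ and lines $A,B$ such that $\rho(g_A),\rho(g_B)$ are split, set
$$\kappa(A,B)=\tr\big(P(\rho(g_A))\,Q(\rho(g_B))\big).$$
Note that
\begin{equation}\label{flip}
\kappa(A,B^{-1})=1-\kappa(A,B).
\end{equation}

\begin{lemma}\label{proj}
Suppose that $n\geq 4$ and $\{\mathcal A_n(\alpha),\mathcal A_n(\beta)\}=0$. Then for any $\rho:\pi\to\PGL_4(\CC)$ such that $\rho(\alpha),\rho(\beta)$ are split,
$$\sum_{(A,B)\in X(\alpha,\beta)}\varepsilon(A,B)\,\kappa(A,B)=0 .$$
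\end{lemma}

\begin{proof}
Write $\alpha=\alpha_0^j$ and $\beta=\beta_0^{j'}$. The sum $\iota=\sum\varepsilon(A,B)$ is the algebraic intersection number of $\alpha_0$ and~$\beta_0$. If $\iota\neq0$, then the homology classes of $\alpha,\beta$ are linearly independent. So there is a diagonal representation in $\SL_n(\CC)$ carrying both loops to $d=\diag(2,1/2,1,\dots,1)$. By \eqref{goldman}, the value of $\{\tr_\alpha,\tr_\beta\}$ on it is $jj'\iota\,(\tr d^2-(\tr d)^2/n)\neq0$. This contradiction shows that $\iota=0$.

Since $\pi$ is free, we can lift~$\rho$ to $\SL_4(\CC)$. Evaluate \eqref{goldman} on the direct sum of this lift and the trivial representation of dimension $n-4$. The terms which do not depend on $(A,B)$ drop out because $\iota=0$. We get
$$\sum_{(A,B)\in X(\alpha,\beta)}\varepsilon(A,B)\,\tr\big(\rho(g_A)^m\rho(g_B)^l\big)=0$$
for all non-zero $m\in j\ZZ$ and $l\in j'\ZZ$. The same holds when $m=0$ or $l=0$, again because $\iota=0$. Now, $P(\rho(g_A))$ is a polynomial in $\rho(g_A)^j$. Its coefficients do not depend on~$A$ since all $g_A$ are conjugate. Similarly, $Q(\rho(g_B))$ is a polynomial in $\rho(g_B)^{j'}$ with coefficients independent of~$B$. This implies the lemma.
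\end{proof}

\subsection{The representations}\label{reps}
We write $4\times4$ matrices in $2\times 2$ blocks. Block columns are written as $(a_1;a_2)$ and block rows as $(a_1,a_2)$. Set
$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
U=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$
Then $U^3=-1$, $JU=L$, and $JU^2=R$.

For an oriented edge~$e$ of~$\Gamma$, let $\bar e$ be the same edge with opposite orientation. Pick a real number $t>0$ and, for every oriented edge~$e$, a matrix $M_e\in\GL_2(\CC)$. No relation between $M_e$ and $M_{\bar e}$ is imposed. Set
$$D_e=\diag\big(tM_e,\ t^{-1}M_{\bar e}^{-1}\big).$$
Since $JD_{\bar e}J^{-1}=D_e^{-1}$, we have $(D_eJ)(D_{\bar e}J)=-1$.

Replace each vertex of~$\Gamma$ by a small solid triangle whose corners are the three half-edges. Assign the matrix $D_eJ$ to each oriented edge~$e$. Assign~$U$ to the side $h\to h'$ of a triangle whenever $h\to h'$ is a left turn. Multiplying these matrices along paths from left to right, we obtain a homomorphism $\rho:\pi\to\PGL_4(\CC)$. A closed path with edges $e_1,\dots,e_m$ has holonomy
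\begin{equation}\label{hol}
D_{e_1}x_1D_{e_2}x_2\cdots D_{e_m}x_m,
\end{equation}
where $x_i=L$ or $x_i=R$ according to whether the turn following $e_i$ is left or right.

For a path~$w$ with edges $e_1,\dots,e_k$, set
$$\psi(w)=M_{e_1}\cdots M_{e_k},\qquad \psi^*(w)=M_{\bar e_1}^{-1}\cdots M_{\bar e_k}^{-1}.$$
Fix loops $\alpha,\beta$. We call the family $\{M_e\}_e$ \emph{admissible} if for each of the four closed paths $c=\alpha_0^{\pm1},\beta_0^{\pm1}$, the two eigenvalues of $\psi(c)$ have different absolute values. An eigenvector is \emph{dominant} if its eigenvalue has the largest absolute value.

\begin{lemma}\label{first}
Let $\{M_e\}_e$ be admissible. Then $\rho(\alpha),\rho(\beta)$ are split for all large~$t$. Let $(A,B)$ be a parallel crossing formed by lines of the loops $\alpha^{\pm1},\beta^{\pm1}$. Let~$w$ be the projection of its overlap to~$\Gamma$ and let~$k$ be the number of edges of~$w$. Let $c$ and $c'$ be the closed paths traced by one period of~$A$ starting, respectively, at the beginning and at the end of the overlap. Let~$\ell$ be a dominant row eigenvector of $\psi(c)$ and let~$r$ be a dominant column eigenvector of $\psi(c')$. Then
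$$\lim_{t\to\infty}t^{2k}\,\kappa(A,B)=\frac{\ell\,\psi^*(w)\,r}{\ell\,\psi(w)\,r}.$$
\end{lemma}

\begin{proof}
The denominator is non-zero because $\psi(w)r$ is a dominant column eigenvector of $\psi(c)$.

The diagonal blocks of $L^{\pm1},R^{\pm1}$ are identity matrices. Therefore the product \eqref{hol}, divided by~$t^m$, converges as $t\to\infty$ to a matrix with zero lower block row and with upper left block $M_{e_1}\cdots M_{e_m}$. For our four closed paths, this gives $|\lambda_1|>|\lambda_2|>|\lambda_3|$ when~$t$ is large. As the list of these paths is closed under inversion, their holonomies are split. Moreover, the span of the two leading column eigenvectors of \eqref{hol} converges to $\CC^2\oplus0$, and the dominant one converges to a dominant eigenvector of the upper left block. The same holds for the row eigenvectors of the conjugate matrix $x_mD_{e_1}x_1\cdots D_{e_m}$.

Let $x,y\in\{L,R\}$ be the turns by which~$A$ enters and leaves the overlap, and let $x',y'$ be those of~$B$. The first block column of~$y$ is $(1;\xi_y)$, where $\xi_L=0$, $\xi_R=1$. The first block row of~$x$ is $(1,\eta_x)$, where $\eta_L=1$, $\eta_R=0$. Since $(x,y,x',y')$ is either $(L,R,R,L)$ or $(R,L,L,R)$, we have
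\begin{equation}\label{sign}
(\eta_x-\eta_{x'})(\xi_y-\xi_{y'})=1 .
\end{equation}

We base the holonomies along $A$ and $B$ at the first half-edge of the overlap. Let $G=D_{e_1}x_1\cdots x_{k-1}D_{e_k}$ be the product of our matrices along~$w$. Eigenvectors are transported along the lines by the partial products of these matrices. So the previous observations show the following.
\begin{itemize}
\item The holonomy of~$A$ has a dominant column eigenvector $Ga$ and a dominant row eigenvector~$a^*$ such that $a\to(r;\xi_yr)$ and $a^*\to(\ell,\eta_x\ell)$.
\item The two leading column eigenvectors of the holonomy of~$B$ span the column space of $Gb$, and its two leading row eigenvectors span the row space of~$b^*$. Here $b$ is a $4\times2$ matrix, $b^*$ is a $2\times4$ matrix, $b\to(1;\xi_{y'})$, and $b^*\to(1,\eta_{x'})$.
\end{itemize}
The projector~$Q$ for~$B$ is $1-Gb(b^*Gb)^{-1}b^*$. Thus
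\begin{equation}\label{kappa}
\kappa(A,B)=\frac{a^*\big(G-Gb(b^*Gb)^{-1}b^*G\big)a}{a^*Ga}.
\end{equation}

We have $t^{-k}G\to\diag(\psi(w),0)$ and $t^{-k}G^{-1}\to\diag(0,\psi^*(w)^{-1})$. Hence for large~$t$,
$$G=G_-\diag(G_1,G_2)\,G_+,$$
where $G_-$ and $G_+$ are block lower and block upper unipotent matrices converging to~$1$. Here $G_1$ is the upper left block of~$G$ and $G_2^{-1}$ is the lower right block of $G^{-1}$, so that
$$t^{-k}G_1\to\psi(w),\qquad t^kG_2\to\psi^*(w).$$
We absorb $G_+$ in $a,b$ and absorb $G_-$ in $a^*,b^*$. This affects neither \eqref{kappa} nor the limits of $a,b,a^*,b^*$. We may therefore assume that $G=\diag(G_1,G_2)$. Changing the bases in the column space of~$b$ and the row space of~$b^*$, we may also assume that $b=(1;\Xi)$ and $b^*=(1,H)$, where $\Xi\to\xi_{y'}$ and $H\to\eta_{x'}$.

Write $a=(a_1;a_2)$ and $a^*=(a_1^*,a_2^*)$. The numerator in \eqref{kappa} is unchanged when we replace~$a$ by $a-ba_1$ and~$a^*$ by $a^*-a_1^*b^*$. So it is equal to
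$$(a_2^*-a_1^*H)\,\big(G_2-G_2\Xi\,(G_1+HG_2\Xi)^{-1}HG_2\big)\,(a_2-\Xi a_1).$$
By \eqref{sign}, this expression multiplied by $t^k$ converges to $\ell\,\psi^*(w)\,r$. The denominator in \eqref{kappa} multiplied by $t^{-k}$ converges to $\ell\,\psi(w)\,r$.
\end{proof}

\subsection{A second degeneration}\label{second}
For every half-edge~$h$, pick a column $u_h\in\CC^2$ and a row $\varphi_h\in\CC^2$. For half-edges $h,h'$ at the same vertex, possibly equal, set $z_{hh'}=\varphi_hu_{h'}$. We assume that $z_{hh'}\neq0$ whenever $h\neq h'$. For every oriented edge~$e$, pick $Y_e\in\CC^*$. For a path~$w$, set
$$Y^w=\prod_{e}Y_e,\qquad Z(w)=\prod_{h\to h'}\frac{z_{h'h}}{z_{hh'}},$$
where~$e$ runs over the consecutive oriented edges of~$w$ and $h\to h'$ runs over the turns between them.

Let~$f$ and~$g$ be the first and the last half-edges of~$w$. Let $p\neq f$ be a half-edge at the initial vertex of~$w$ and let $q\neq g$ be a half-edge at its terminal vertex. Set
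\begin{equation}\label{K}
K(p,q)=\frac{[\varphi_p,\varphi_f]\,[u_g,u_q]}{z_{pf}\,z_{gq}},
\end{equation}
where $[-,-]$ is the determinant of two vectors. We write $K_L(w)$ for this expression when the turn $p\to f$ is left and the turn $g\to q$ is right. We write $K_R(w)$ for it when $p\to f$ is right and $g\to q$ is left.

Consider an oriented edge~$e$ with first half-edge~$h$ and last half-edge~$h'$. Choose $E,E'\in\SL_2(\CC)$ so that the first column of~$E$ is $u_h$ and the first row of~$E'$ is $\varphi_{h'}$. For $s>0$, set
\begin{equation}\label{Me}
M_e=E\,\diag\big(s,\ (sY_{\bar e})^{-1}\big)\,E' .
\end{equation}

\begin{lemma}\label{sec}
The family \eqref{Me} is admissible for all large~$s$. In the setting of Lemma~\ref{first}, if~$A$ has type $x\in\{L,R\}$, then
$$\lim_{s\to\infty}\frac{\ell\,\psi^*(w)\,r}{\ell\,\psi(w)\,r}=-\,Y^w\,Z(w)\,K_x(w).$$
\end{lemma}

\begin{proof}
For $e,h,h'$ as above, $s^{-1}M_e\to u_h\varphi_{h'}$. So, for a closed path~$c$ with $m$ edges, $s^{-m}\psi(c)$ converges to a matrix of rank one. The trace of this matrix is the product of the numbers $z_{hh'}$ over the turns of~$c$ and is non-zero. This gives admissibility. It also shows that we can normalize $\ell,r$ so that $\ell\to\varphi_p$ and $r\to u_q$, where $p\to f$ and $g\to q$ are the turns by which~$A$ enters and leaves the overlap. Therefore
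$$s^{-k}\,\ell\,\psi(w)\,r\ \to\ z_{pf}\,z_{gq}\prod_{h\to h'}z_{hh'},$$
the product being taken over the turns of~$w$.

Let~$j$ be the $2\times2$ matrix with rows $(0,1)$ and $(-1,0)$. The adjugate of a $2\times2$ matrix~$M$ is $jM^Tj^T$, and $\det M_{\bar e}=Y_e^{-1}$. Hence
$$s^{-1}M_{\bar e}^{-1}\ \to\ Y_e\,(j\varphi_h^T)\,(ju_{h'})^T .$$
In the product $\ell\,\psi^*(w)\,r$, a turn $h\to h'$ of~$w$ thus contributes $(ju_h)^Tj\varphi_{h'}^T=z_{h'h}$. The two ends contribute $\varphi_pj\varphi_f^T=[\varphi_p,\varphi_f]$ and $(ju_g)^Tu_q=-[u_g,u_q]$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{sec5}

If $X(\alpha,\beta)=\emptyset$, then the algebras $\mathcal A_n(\alpha)$ and $\mathcal A_n(\beta)$ commute by \eqref{goldman}. From now on we assume that these algebras commute and that $X(\alpha,\beta)\neq\emptyset$. We will derive a contradiction.

\subsection{Shortest crossings}
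Let $k\geq 1$ be the minimal number of edges in the overlap of a crossing from $X(\alpha,\beta)$. Consider the pairs consisting of an element of $X(\alpha,\beta)$ whose overlap has~$k$ edges and an orientation of this overlap. Each such pair determines a path in~$\Gamma$ with~$k$ edges. Let~$W$ be the set of these paths. For $w\in W$, let $N(w)\geq1$ be the number of pairs determining~$w$. To each $w\in W$ we assign the color of one of the corresponding crossings, see Section~\ref{cross}. The set~$W$ is closed under inversion, and we can assign the same color to~$w$ and~$w^{-1}$.

\begin{lemma}\label{color}
Two distinct paths $w,w'\in W$ with the same first half-edge have different colors.
\end{lemma}

\begin{proof}
Suppose that their colors are the same. Lift $w,w'$ to the covering tree so that the lifts start with the same edge. These lifts are the overlaps of crossings $(A,B)$ and $(A',B')$, where $A,A'$ are lines of~$\alpha$ and $B,B'$ are lines of~$\beta$. Since $w\neq w'$ have the same length, the common part~$\sigma$ of their lifts has fewer than~$k$ edges.

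Since the colors coincide, at the initial vertex of~$\sigma$ the lines $A,A'$ branch off to one side and the lines $B,B'$ to the other side. So, both pairs $(A,B')$ and $(A',B)$ have overlap~$\sigma$. At the initial vertex of~$\sigma$, the lines $A$ and $A'$ are seen on the same side. At its terminal vertex, $A$ follows~$w$ and $A'$ follows~$w'$, so they are seen on opposite sides. Hence one of the pairs $(A,B')$, $(A',B)$ is a crossing. This contradicts the minimality of~$k$.
\end{proof}

\subsection{The leading coefficient}

\begin{lemma}\label{lead}
For all $u_h,\varphi_h,Y_e$ as in Section~\ref{second},
\begin{equation}\label{main}
\sum_{w\in W}N(w)\,Y^w\,Z(w)\,\big(K_L(w)-K_R(w)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix an admissible family $\{M_e\}_e$ and apply Lemma~\ref{proj} to the representation~$\rho$ of Section~\ref{reps} with large~$t$. For $(A,B)\in X(\alpha,\beta)$, let~$B^+$ be the one of the lines $B,B^{-1}$ for which the crossing $(A,B^+)$ is parallel. If $B^+=B^{-1}$, then by \eqref{flip},
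$$\varepsilon(A,B)\,\kappa(A,B)=\varepsilon(A,B^+)\,\kappa(A,B^+)+\varepsilon(A,B).$$
Therefore the sum
$$S(\alpha,\beta)=\sum_{(A,B)\in X(\alpha,\beta)}\varepsilon(A,B^+)\,\kappa(A,B^+)$$
is an integer independent of~$t$. By Lemma~\ref{first}, it tends to zero as $t\to\infty$. So $S(\alpha,\beta)=0$. The same argument applies to the pairs $(\alpha^{-1},\beta)$, $(\beta,\alpha)$, $(\beta^{-1},\alpha)$, and thus
$$S(\alpha,\beta)+S(\alpha^{-1},\beta)+S(\beta,\alpha)+S(\beta^{-1},\alpha)=0 .$$

Take an element of $X(\alpha,\beta)$ and an orientation of its overlap, and orient its lines $A,B$ accordingly. These data account for exactly two terms of the latter sum, namely $\varepsilon(A,B)\kappa(A,B)$ and $\varepsilon(B,A)\kappa(B,A)$, and all terms arise in this way. One of the lines $A,B$ has type~$L$ and the other one has type~$R$. The sign of a term is determined by the type of its first line.

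Multiply the sum by $t^{2k}$ and let $t\to\infty$. By Lemma~\ref{first}, only the overlaps with~$k$ edges contribute to the limit. Now take for $\{M_e\}_e$ the family \eqref{Me} and let $s\to\infty$. By Lemma~\ref{sec}, we obtain \eqref{main} up to an overall sign.
\end{proof}

It remains to show that the left-hand side of \eqref{main} is a non-zero rational function of $u_h,\varphi_h,Y_e$. We use the following coordinates. Consider a vertex with half-edges $1,2,3$. If $\varphi_1,\varphi_2,\varphi_3$ are pairwise non-proportional, then each~$u_h$ is uniquely determined by the two numbers $z_{h'h}$ with $h'\neq h$, and these numbers can be prescribed arbitrarily. So the entries of $\varphi_1,\varphi_2,\varphi_3$ and the six numbers $z_{hh'}$ with $h\neq h'$ are birational coordinates on the space of parameters at this vertex. The same is true with $u$ instead of~$\varphi$.

Let~$\Lambda$ be the ring of Laurent polynomials in all~$Y_e$ and all $z_{hh'}$ with $h\neq h'$. By the above, these variables are algebraically independent. We distinguish two cases.

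\subsection{The case where some path in $W$ is not closed}
Let this path go from a vertex~$v$ to a vertex $v'\neq v$. Let $W'\subset W$ consist of all paths with the same monomial~$Y^w$ as this one. The monomial~$Y^w$ determines the 1-chain represented by~$w$. So all paths in~$W'$ go from~$v$ to~$v'$. Since the variables $Y_e$ are independent, \eqref{main} remains true with~$W$ replaced by~$W'$.

Use the coordinates $(\varphi,z)$ at~$v$ and the coordinates $(u,z)$ at~$v'$. They show that the nine products $[\varphi_p,\varphi_f][u_g,u_q]$, indexed by the unordered pairs $\{p,f\}$ at~$v$ and $\{g,q\}$ at~$v'$, are linearly independent over~$\Lambda$. By \eqref{K}, our sum is a linear combination of these products with coefficients in~$\Lambda$.

Grade~$\Lambda$ as follows. If $h\to h'$ is a turn at~$v$, then $z_{hh'}$ has degree $+1$ when this turn is left and degree $-1$ when it is right. All other variables have degree zero. Let $\tau(w)$ be the number of left turns of~$w$ at~$v$ minus the number of its right turns at~$v$. Then $Z(w)$ has degree $-2\tau(w)$. As $v'\neq v$, the monomial coefficient of $Z(w)K_L(w)$ has degree $-2\tau(w)-1$, and that of $Z(w)K_R(w)$ has degree $-2\tau(w)+1$.

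Hence the part of lowest degree in our sum is
$$\sum_{w}N(w)\,Y^w\,Z(w)\,K_L(w),$$
where $w$ runs over the elements of~$W'$ with maximal $\tau(w)$. In $K_L(w)$ the turn $p\to f$ is left and the turn $g\to q$ is right, so the unordered pairs $\{p,f\}$ and $\{g,q\}$ determine $p,f,g,q$. Thus all terms involving the same one of the nine products have the same sign. They cannot cancel, and this contradicts \eqref{main}.

\subsection{The case where all paths in $W$ are closed}
Say that $w\in W$ \emph{joins} its first half-edge to its last half-edge. These two half-edges are distinct. Indeed, otherwise $w$ and $w^{-1}$ would be distinct paths with the same color and the same first half-edge, contrary to Lemma~\ref{color}.

Let $w\in W$ join~$f$ to~$g$, and let~$h$ be the third half-edge at their vertex. The two pairs $(p,q)$ giving $K_L(w)$ and $K_R(w)$ are $(g,h)$ and $(h,f)$. Since all vectors in \eqref{K} now belong to one vertex,
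$$[\varphi_p,\varphi_f]\,[u_g,u_q]=z_{pg}z_{fq}-z_{pq}z_{fg}.$$
The two resulting terms $-z_{fg}/z_{gf}$ cancel in the difference, and we get
\begin{equation}\label{loop}
K_L(w)-K_R(w)=\pm\Big(z_{gg}\,\frac{z_{fh}}{z_{gf}\,z_{gh}}-z_{ff}\,\frac{z_{hg}}{z_{hf}\,z_{gf}}\Big),
\end{equation}
where the sign depends only on the ordered pair $(f,g)$.

So the left-hand side of \eqref{main} is a linear combination, with coefficients in~$\Lambda$, of the functions $z_{ff}$, where~$f$ runs over the half-edges of~$\Gamma$. These functions are linearly independent over~$\Lambda$. Indeed, at a vertex with half-edges $1,2,3$, the identity
$$[\varphi_2,\varphi_3]\,\varphi_1+[\varphi_3,\varphi_1]\,\varphi_2+[\varphi_1,\varphi_2]\,\varphi_3=0$$
gives
$$z_{11}=-\frac{[\varphi_3,\varphi_1]\,z_{21}+[\varphi_1,\varphi_2]\,z_{31}}{[\varphi_2,\varphi_3]} .$$
In the coordinates $(\varphi,z)$, the function $z_{11}$ has a pole along $[\varphi_2,\varphi_3]=0$, and no other $z_{ff}$ has a pole there. It suffices therefore to find one $z_{ff}$ whose coefficient is non-zero.

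Pick a vertex at which some path of~$W$ starts. Its three half-edges cannot be pairwise joined by paths of~$W$. Otherwise two of three such paths would have the same color; orienting them so that they start with their common half-edge, we would contradict Lemma~\ref{color}. Hence we can name the half-edges at this vertex $f,g,h$ so that~$f$ is joined to~$g$ and is not joined to~$h$. By \eqref{loop}, the coefficient of $z_{ff}$ in \eqref{main} is
\begin{equation}\label{last}
\pm\,\frac{z_{hg}}{z_{hf}\,z_{gf}}\sum_{w}N(w)\,Y^wZ(w)\ \pm\ \frac{z_{gh}}{z_{fg}\,z_{fh}}\sum_{w'}N(w')\,Y^{w'}Z(w'),
\end{equation}
where~$w$ runs over the paths in~$W$ joining~$f$ to~$g$, and~$w'$ runs over those joining~$g$ to~$f$. Both sums are non-empty and have positive coefficients.

We check that the two parts of \eqref{last} have no common monomial. Suppose that $Y^w=Y^{w'}$. Then $w$ and~$w'$ traverse each half-edge the same number of times. Also, each of them has one end on~$f$ and one end on~$g$. At a trivalent vertex, these data determine the number of turns between any two half-edges, counted regardless of direction. So $w$ and $w'$ make the same number of turns between~$g$ and~$h$. Modulo~2, this number is the exponent of $z_{hg}$ both in $Z(w)$ and in $Z(w')$. The factor in front of the first sum in \eqref{last} contains $z_{hg}$ to the first power, and the factor in front of the second sum does not contain it. Thus the exponents of $z_{hg}$ in the two monomials have different parities.

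We conclude that \eqref{last} is non-zero. This contradicts \eqref{main} and completes the proof of the theorem.

\end{document}
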